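\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{{\mathbb S^{N-1}}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathscr M}
\newcommand{\W}{W^{1,p}_A(\R^N)}
\newcommand{\iu}{{\rm i}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\dist}{dist}

\title[Magnetic Sobolev spaces: the optimal class of potentials]{Nonlocal characterizations of magnetic Sobolev spaces: the optimal class of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

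\begin{document}

\begin{abstract}
Nguyen, Pinamonti, Squassina and Vecchi characterized magnetic Sobolev spaces with a Lipschitz potential through two nonlocal functionals, one of Bourgain--Brezis--Mironescu type and one nonconvex. We determine all locally integrable potentials for which their theorem on the nonconvex functional holds. The necessary and sufficient condition is a Hardy inequality with one explicit weight, and it also implies the first characterization. We reduce the condition to elementary criteria in dimension one, for polynomial potentials and for Aharonov--Bohm potentials. The sharp lower bounds hold for every locally integrable potential, whereas both characterizations can fail for a cubic potential with zero magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

A charged quantum particle feels a magnetic field through a vector potential $A:\R^N\to\R^N$. The kinetic energy of a state $u:\R^N\to\C$ is
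$$
\int_{\R^N}|\nabla_Au|^2\,dx,\qquad \nabla_Au:=\nabla u-\iu Au,
$$
and the square integrable states of finite energy form the magnetic Sobolev space $H^1_A(\R^N)$, see \cite{LL}. This space makes sense for discontinuous and for rapidly growing potentials, and both kinds occur in physical models.

Nonlocal counterparts of the energy, which come from relativistic Hamiltonians \cite{I}, are built on
$$
\Psi_u(x,y):=e^{\iu(x-y)\cdot A\left(\frac{x+y}2\right)}u(y).
$$
By a \emph{sequence of mollifiers} we mean nonnegative functions $\rho_n$ such that the measures $d\nu_n:=\rho_n(r)r^{N-1}dr$ on $(0,\infty)$ have mass one and $\nu_n((\eps,\infty))\to0$ for each $\eps>0$. For $1<p<\infty$ and $\delta>0$, put
\begin{align*}
E_n(u)&:=\iint_{\R^{2N}}\frac{|\Psi_u(x,y)-\Psi_u(x,x)|^p}{|x-y|^p}\,\rho_n(|x-y|)\,dx\,dy,\\
J_\delta(u)&:=\iint_{\{|\Psi_u(x,y)-\Psi_u(x,x)|>\delta\}}\frac{\delta^p}{|x-y|^{N+p}}\,dx\,dy.
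\end{align*}
When $A=0$, these functionals characterize $W^{1,p}(\R^N)$. This is due to Bourgain, Brezis and Mironescu \cite{BBM} for $E_n$, and to Nguyen \cite{N} and Bourgain and Nguyen \cite{BN} for $J_\delta$. Magnetic limit formulas on bounded domains were found in \cite{SV,PSV}. On the whole space, Nguyen, Pinamonti, Squassina and Vecchi \cite[Theorems 1.1 and 1.2]{NPSV} proved the following for $p=2$ and \emph{Lipschitz} $A$. For $u\in L^2(\R^N)$, each of the conditions $\sup_nE_n(u)<\infty$ and $\sup_{0<\delta<1}J_\delta(u)<\infty$ is equivalent to $u\in H^1_A(\R^N)$, and in that case
\begin{alignat}{2}
\lim_{n\to\infty}E_n(u)&=2Q_N\int_{\R^N}|\nabla_Au|^2\,dx,\qquad&\sup_nE_n(u)&\le C\|u\|_{H^1_A}^2,\label{old1}\\
\lim_{\delta\searrow0}J_\delta(u)&=Q_N\int_{\R^N}|\nabla_Au|^2\,dx,\qquad&\sup_{\delta>0}J_\delta(u)&\le C\|u\|_{H^1_A}^2.\label{old2}
\end{alignat}
Here $Q_N=\frac12\int_\Sp\sigma_1^2\,d\sigma$, and $C$ depends on $N$ and on the Lipschitz constant. They also gave $L^p$ versions.

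The later extensions to anisotropic spaces \cite{NS} and to Orlicz spaces \cite{FS} keep the Lipschitz hypothesis. Nguyen and Van Schaftingen \cite{NVS} describe traces by fractional norms whose phase is the line integral of $A$. They show that these norms are equivalent to the earlier magnetic fractional norms when a suitable derivative of $A$ is bounded. We know of no previous necessary condition on $A$ for \eqref{old1} or \eqref{old2}.

\medskip
In this paper the only standing assumptions are
$$
1<p<\infty,\qquad A\in L^1_\loc(\R^N;\R^N).
$$
Since $Au$ need not be locally integrable, we define the space by means of the truncations $T_M(\zeta):=\zeta\min\{1,M/|\zeta|\}$, $M\in\mathbb N$. A function $u\in L^p(\R^N)$ belongs to $\W$ if all $T_M(u)$ lie in $W^{1,1}_\loc(\R^N)$ and $\sup_M\|\nabla_AT_M(u)\|_{L^p}<\infty$. We then set $\nabla_Au:=\nabla_AT_M(u)$ on $\{|u|<M\}$ and
$$
\|u\|_A^p:=\int_{\R^N}\big(|u|^p+|\nabla_Au|^p\big)\,dx,\qquad
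\E(u):=\int_{\R^N}\int_\Sp|\sigma\cdot\nabla_Au|^p\,d\sigma\,dx .
$$
For $u\in L^p(\R^N)\setminus\W$ we put $\E(u):=+\infty$. By Lemma~\ref{lines} below, this is the usual distributional definition whenever $Au\in L^1_\loc$, for instance when $p=2$ and $A\in L^2_\loc$. For $p=2$ one has $\E(u)=2Q_N\int|\nabla_Au|^2$.

Our results are governed by the error of the midpoint rule for line integrals of $A$,
$$
\omega(x,h):=\int_{-1/2}^{1/2}h\cdot\big(A(x+th)-A(x)\big)\,dt,\qquad \theta(x,h):=\big|e^{\iu\omega(x,h)}-1\big|,
$$
through the weight
\begin{equation}\label{weight}
V_A(x):=\int_\Sp\mu(x,\sigma)^p\,d\sigma,\qquad\text{where}\quad\mu(x,\sigma):=\sup_{r>0}\frac{\theta(x,r\sigma)}r .
\end{equation}
We call $A$ \emph{admissible} (for the exponent $p$) if there is a constant $C$ such that
\begin{equation}\label{hardy}
\int_{\R^N}V_A|u|^p\,dx\le C\|u\|_A^p\qquad\text{for all }u\in\W,
\end{equation}
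with the convention $0\cdot\infty=0$. If $A$ is $L$-Lipschitz, then $\theta(x,h)\le\min\{2,L|h|^2/4\}$, so $\mu\le\sqrt{L/2}$ and $A$ is admissible.

\medskip
Our first result extends \eqref{old1}.

\begin{theorem}\label{thmE}
Let $A\in L^1_\loc(\R^N;\R^N)$ and let $\{\rho_n\}$ be a sequence of mollifiers. Then
\begin{equation}\label{lowE}
\liminf_{n\to\infty}E_n(u)\ge\E(u)\qquad\text{for all }u\in L^p(\R^N).
\end{equation}
For $u\in\W$ we have
\begin{equation}\label{upE}
E_n(u)^{1/p}\le\E(u)^{1/p}+\Big(\int_{\R^N}V_A|u|^p\,dx\Big)^{1/p},
\end{equation}
and $E_n(u)\to\E(u)$ whenever the right-hand side is finite. In particular, if $A$ is admissible, then $E_n(u)\to\E(u)$ for all $u\in L^p(\R^N)$, and $\sup_nE_n(u)\le C\|u\|_A^p$ on $\W$.
\end{theorem}

The second result is the main one. It identifies the potentials for which \eqref{old2} is true.

\begin{theorem}\label{thmJ}
Let $A\in L^1_\loc(\R^N;\R^N)$. Then
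\begin{equation}\label{lowJ}
\liminf_{\delta\searrow0}J_\delta(u)\ge\frac1p\,\E(u)\qquad\text{for all }u\in L^p(\R^N).
\end{equation}
Moreover, the following assertions are equivalent.
\begin{enumerate}
\item[(a)] $A$ is admissible.
\item[(b)] $\lim_{\delta\searrow0}J_\delta(u)=\frac1p\E(u)$ for all $u\in L^p(\R^N)$, and there is a constant $C$ such that $\sup_{\delta>0}J_\delta(u)\le C\|u\|_A^p$ for all $u\in\W$.
\item[(c)] $\sup_{\delta>0}J_\delta(u)<\infty$ for each $u\in\W$.
\end{enumerate}
If $p>N$, they are also equivalent to
\begin{enumerate}
\item[(d)] $\limsup_{\delta\searrow0}J_\delta(u)<\infty$ for each $u\in\W$.
\end{enumerate}
\end{theorem}

The main difficulty is the implication (c)$\Rightarrow$(a). The weight \eqref{weight} contains a supremum over all scales, while $J_\delta$ only sees averages over scales, and sees the phase only modulo $2\pi$. We bridge this gap with a rigidity estimate on lines (Lemma~\ref{rigid}) and a reverse weighted inequality (Lemma~\ref{reverse}).

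\medskip
Condition \eqref{hardy} can be decided in concrete cases. For a polynomial potential with magnetic field $\mathbf B=(\partial_jA_k-\partial_kA_j)_{j,k}$, let
$$
m_A(x):=1+\sum_{\beta}|\partial^\beta\mathbf B(x)|^{\frac1{|\beta|+2}},\qquad
\Sigma_A(x):=\max_{\sigma\in\Sp}\big|(\sigma\cdot\nabla)^2(\sigma\cdot A)(x)\big|,
$$
where $\beta$ runs over all multi-indices.

\begin{theorem}\label{thmA}
{\rm(i)} Let $q=\max\{p,N\}$ if $p\ne N$, and let $N<q<\infty$ if $p=N$. Then $A$ is admissible if
\begin{equation}\label{affine}
\sup_{x\in\R^N}\ \inf_{P\text{ affine}}\|A-P\|_{L^q(B(x,1))}<\infty.
\end{equation}
For $N=1$, this condition is also necessary.

{\rm(ii)} A polynomial potential is admissible if and only if
\begin{equation}\label{poly}
\sup_{x\in\R^N}\Sigma_A(x)/m_A(x)^3<\infty .
\end{equation}
If \eqref{poly} fails, then $E_n(u)\to\infty$ for some $u\in\W$ and some sequence of mollifiers.

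{\rm(iii)} Let $N=p=2$. The Aharonov--Bohm potential $A(x)=\alpha|x|^{-2}(-x_2,x_1)$ is admissible if and only if $\alpha$ is not a nonzero integer.
\end{theorem}

Condition \eqref{affine} holds if $A$ is uniformly continuous, has bounded second derivatives, or belongs to $L^q$ or $BMO$. It is stable under sums. Part (ii) shows that a strong field can compensate for the growth of the potential: in the plane, $(0,P(x_1))$ is admissible for every polynomial $P$, whereas a polynomial gradient $\nabla\varphi$ is admissible only if $\deg\varphi\le3$. For $A=(x_1^3,0,\dots,0)$ we exhibit a smooth $u\in\W$ with $J_\delta(u)\to\infty$ and $E_n(u)\to\infty$ for \emph{every} sequence of mollifiers (Proposition~\ref{cubic}).

By Theorems~\ref{thmE} and \ref{thmJ}, any potential that satisfies \eqref{old2} satisfies \eqref{old1} for all sequences of mollifiers. The converse holds for polynomials, by Theorem~\ref{thmA}, but not in general (Proposition~\ref{spikes}). No condition on $A$ is needed if the midpoint phase is replaced by the line integral (Proposition~\ref{exact}).

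\medskip
Sections~\ref{secE} and \ref{secJ} are devoted to Theorems~\ref{thmE} and \ref{thmJ}. Theorem~\ref{thmA} and the counterexamples occupy Section~\ref{secA}. We write $C_p$ for constants that depend on $p$ alone.

\section{Proof of Theorem~\ref{thmE}}\label{secE}

We parametrize a pair of points by its midpoint $x$ and its difference $h$, and write
$$
\Delta u(x,h):=e^{-\iu h\cdot A(x)}u(x+h/2)-u(x-h/2).
$$
Given $u\in L^p(\R^N)$, $\sigma\in\Sp$ and $z\in\sigma^\perp$, set
\begin{equation}\label{slice}
f(s):=u(z+s\sigma),\quad a(s):=\sigma\cdot A(z+s\sigma),\quad F(s):=\int_0^sa,\quad v:=e^{-\iu F}f .
\end{equation}
For every $\sigma$ and a.e.\ $z$ we have $f\in L^p(\R)$ and $a\in L^1_\loc(\R)$. At $(x,h)=(z+s\sigma,r\sigma)$, the quantities $\Delta u$ and $\omega$ become
$$
\Delta f(s,r)=e^{-\iu ra(s)}f(s+\tfrac r2)-f(s-\tfrac r2),\qquad
\omega(s,r)=F(s+\tfrac r2)-F(s-\tfrac r2)-ra(s),
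$$
and we write $\theta(s,r)$ and $\mu(s)$ accordingly. Polar coordinates give
\begin{alignat}{2}
E_n(u)&=\int_\Sp\int_{\sigma^\perp}e_n(f)\,dz\,d\sigma,\qquad& e_n(f)&:=\int_\R\int_0^\infty\frac{|\Delta f(s,r)|^p}{r^p}\,d\nu_n(r)\,ds,\label{sliceE}\\
J_\delta(u)&=\int_\Sp\int_{\sigma^\perp}j_\delta(f)\,dz\,d\sigma,\qquad& j_\delta(f)&:=\int_\R\int_{\{r>0:\,|\Delta f(s,r)|>\delta\}}\frac{\delta^p}{r^{p+1}}\,dr\,ds.\label{sliceJ}
\end{alignat}
We begin by describing $\W$ in terms of the functions $v$.

\begin{lemma}[Restriction to lines]\label{lines}
Let $u\in L^p(\R^N)$.
\begin{enumerate}
\item[(i)] If $u\in\W$, then for every $\sigma$ and a.e.\ $z$ we have $v\in W^{1,p}(\R)$ and $v'(s)=e^{-\iu F(s)}\sigma\cdot\nabla_Au(z+s\sigma)$.
\item[(ii)] Suppose that, for $N$ linearly independent directions $\sigma$, there is $g_\sigma\in L^1(\sigma^\perp)$ such that $v\in W^{1,p}(\R)$ and $\int_\R|v'|^p\le g_\sigma(z)$ for a.e.\ $z$. Then $u\in\W$.
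\item[(iii)] $\W$ is a Banach space. If $u\in\W$, then $|u|\in W^{1,p}(\R^N)$ and $|\nabla|u||\le|\nabla_Au|$. If in addition $\Phi(\zeta)=\zeta\phi(|\zeta|)$ is $L$-Lipschitz on $\C$, then $\Phi(u)\in\W$ and $|\nabla_A\Phi(u)|\le L|\nabla_Au|\mathbf 1_{\{\Phi(u)\ne0\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the description of $W^{1,1}_\loc$ by absolute continuity on lines, together with the identity $T_M(v)=e^{-\iu F}T_M(f)$.

(i) For a.e.\ $z$ and all $M$, the function $T_M(v)$ is locally absolutely continuous, with derivative $e^{-\iu F}\sigma\cdot\nabla_AT_M(u)$. By Fatou's lemma, $\liminf_M\int|T_M(v)'|^p<\infty$ for a.e.\ $z$. Hence $v\in W^{1,p}(\R)$. In particular $v$ is bounded, so $v=T_M(v)$ for large $M$.

(ii) For a.e.\ $z$, the function $T_M(f)$ is locally absolutely continuous and
$$
|T_M(f)'-\iu aT_M(f)|=|T_M(v)'|\le|v'|.
$$
Since $AT_M(u)\in L^1_\loc$, we get $\partial_\sigma T_M(u)\in L^1_\loc$ and $\|\sigma\cdot\nabla_AT_M(u)\|_{L^p}^p\le\int g_\sigma$ in each of the $N$ directions.

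(iii) Linearity follows from (i) and (ii). Let $(u_k)$ be a Cauchy sequence, so that $u_k\to u$ and $\nabla_Au_k\to G$ in $L^p$ for some $u$ and $G$. Fix $\sigma$. Along a subsequence, $v_k\to v$ and $v_k'\to e^{-\iu F}\sigma\cdot G$ in $L^p(\R)$ for a.e.\ $z$. Thus $u\in\W$ by (ii), and $\nabla_Au=G$ by (i). The remaining claims follow from $|f|=|v|$ and $e^{-\iu F}\Phi(f)=\Phi(v)$, applied in the coordinate directions.
\end{proof}

\begin{lemma}[Lower bound]\label{lemlowE}
Let $a\in L^1_\loc(\R)$ and $f\in L^p(\R)$. If $L:=\liminf_ne_n(f)$ is finite, then $v\in W^{1,p}(\R)$ and $\int_\R|v'|^p\le L$.
\end{lemma}

\begin{proof}
The map $T_M$ is $1$-Lipschitz and commutes with rotations of $\C$, so
\begin{equation}\label{trunc}
|\Delta T_M(f)|\le|\Delta f|.
\end{equation}
As $T_M(v)\to v$ in $L^p(\R)$, we may therefore assume that $f$ is bounded. For $\varphi\in C_c^\infty(\R)$,
$$
\int_\R\frac{\Delta f(s,r)}r\varphi(s)\,ds
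=\int_\R f(s)\frac{\varphi(s-\frac r2)-\varphi(s+\frac r2)}r\,ds+\int_\R\frac{e^{-\iu ra(s)}-1}r\varphi(s)f(s+\tfrac r2)\,ds .
$$
The right-hand side is a bounded function of $r>0$. It tends to $-\int(f\varphi'+\iu af\varphi)$ as $r\to0$, because $r^{-1}(e^{-\iu ra}-1)\varphi\to-\iu a\varphi$ in $L^1$ and $f(\cdot+r/2)\to f$ weakly$^*$ in $L^\infty$. Integrating against $\nu_n$ and using H\"older's inequality, we find
$$
\Big|\int_\R(f\varphi'+\iu af\varphi)\,ds\Big|\le L^{1/p}\|\varphi\|_{L^{p/(p-1)}}.
$$
Thus $\|f'-\iu af\|_{L^p}^p\le L$. It follows that $f\in W^{1,1}_\loc(\R)$ and $v'=e^{-\iu F}(f'-\iu af)$.
\end{proof}

Let $\M_\sigma g(x):=\sup_{r>0}\frac1r\int_{-r/2}^{r/2}|g(x+t\sigma)|\,dt$. The one-dimensional maximal theorem \cite[Chapter I]{St} gives $\|\M_\sigma g\|_{L^q}\le C_q\|g\|_{L^q}$ for $q>1$. Hence, for $u\in\W$, the function $H(x,\sigma):=\M_\sigma(\sigma\cdot\nabla_Au)(x)$ satisfies
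\begin{equation}\label{max}
\int_{\R^N}\int_\Sp H^p\,d\sigma\,dx\le C_p\,\E(u).
\end{equation}
From now on, when $u\in\W$, we take for $f$ its continuous representative on almost every line. This changes none of the integrals.

\begin{lemma}[Pointwise comparison]\label{compare}
Let $u\in\W$. For a.e.\ $(x,\sigma)$ and all $r>0$,
\begin{equation}\label{key}
\big|\,|\Delta u(x,r\sigma)|-\theta(x,r\sigma)|u(x)|\,\big|\le\int_{-r/2}^{r/2}|\sigma\cdot\nabla_Au(x+t\sigma)|\,dt\le rH(x,\sigma).
\end{equation}
Moreover, for a.e.\ $(x,\sigma)$, we have $\mu(x,\sigma)<\infty$ and
\begin{equation}\label{point}
\lim_{r\to0}\frac{\theta(x,r\sigma)}r=0,\qquad\lim_{r\to0}\frac{\Delta u(x,r\sigma)}r=\sigma\cdot\nabla_Au(x).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $f=e^{\iu F}v$ gives, with $\omega=\omega(s,r)$,
$$
e^{-\iu F(s-r/2)}\Delta f(s,r)=(e^{\iu\omega}-1)v(s)+e^{\iu\omega}\big(v(s+\tfrac r2)-v(s)\big)+\big(v(s)-v(s-\tfrac r2)\big).
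$$
This and Lemma~\ref{lines}(i) prove \eqref{key}. For a.e.\ $s$, the function $v$ is differentiable at $s$ and $F'(s)=a(s)$. At such a point $\omega(s,r)=o(r)$, which yields \eqref{point}. Finally, $\mu$ is finite by \eqref{point} and the bound $\theta\le2$.
\end{proof}

The next lemma gives an exact test for the limit formula at a given $u$, in terms of
$$
R_n(u):=\iint_{\R^{2N}}\frac{\theta(x,h)^p}{|h|^p}|u(x)|^p\rho_n(|h|)\,dh\,dx\le\int_{\R^N}V_A|u|^p\,dx.
$$

\begin{lemma}[Limit formula]\label{limE}
For $u\in\W$ we have
\begin{equation}\label{ER}
E_n(u)^{1/p}\le R_n(u)^{1/p}+\E(u)^{1/p},\qquad R_n(u)^{1/p}\le E_n(u)^{1/p}+\E(u)^{1/p}.
\end{equation}
Moreover, $E_n(u)\to\E(u)$ if and only if $R_n(u)\to0$. This is the case when $\int V_A|u|^p<\infty$.
\end{lemma}

\begin{proof}
Divide the first inequality in \eqref{key} by $r$ and take norms in $L^p(dx\,d\sigma\,d\nu_n)$. By Jensen's inequality the right-hand side has norm at most $\E(u)^{1/p}$, and \eqref{ER} follows. Next, put
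$$
X_n(x,\sigma):=\int_0^\infty\frac{|\Delta u(x,r\sigma)|^p}{r^p}\,d\nu_n(r),\qquad
Y_n(x,\sigma):=|u(x)|^p\int_0^\infty\frac{\theta(x,r\sigma)^p}{r^p}\,d\nu_n(r).
$$
The integrals of $X_n$ and $Y_n$ are $E_n(u)$ and $R_n(u)$. By Lemma~\ref{compare}, for a.e.\ $(x,\sigma)$ both integrands are bounded in $r$, and so $X_n\to|\sigma\cdot\nabla_Au|^p$ and $Y_n\to0$ a.e. Also,
$$
X_n\le2^p(Y_n+H^p),\qquad Y_n\le2^p(X_n+H^p).
$$
The equivalence now follows from \eqref{max} and the dominated convergence theorem, in its version for majorants that converge a.e.\ and whose integrals converge to the integral of their limit. For the last claim, use the majorant $Y_n\le\mu^p|u|^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
To prove \eqref{lowE}, assume that its left-hand side is finite. By \eqref{sliceE} and Fatou's lemma, $g_\sigma(z):=\liminf_ne_n(f)$ satisfies
$$
\int_\Sp\int_{\sigma^\perp}g_\sigma\,dz\,d\sigma\le\liminf_{n\to\infty}E_n(u).
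$$
In particular $g_\sigma$ is integrable for a.e.\ $\sigma$. Lemma~\ref{lemlowE} gives $\int|v'|^p\le g_\sigma(z)$. Hence $u\in\W$ by Lemma~\ref{lines}(ii), and \eqref{lowE} follows from Lemma~\ref{lines}(i). The other assertions follow from Lemma~\ref{limE}.
\end{proof}

\section{Proof of Theorem~\ref{thmJ}}\label{secJ}

We shall use an elementary fact. If $g:(0,\infty)\to[0,\infty)$ is bounded and measurable, and $g(r)\to g_0$ as $r\to0$, then
\begin{equation}\label{elem}
\int_{\{rg(r)>\delta\}}\frac{\delta^p}{r^{p+1}}\,dr\le\frac{(\sup g)^p}p,\qquad
\lim_{\delta\searrow0}\int_{\{rg(r)>\delta\}}\frac{\delta^p}{r^{p+1}}\,dr=\frac{g_0^p}p .
\end{equation}
To see this, substitute $r=\delta t$ and use dominated convergence. The role of $R_n$ is now played by
$$
S_\delta(u):=\iint_{\{\theta(x,h)|u(x)|>\delta\}}\frac{\delta^p}{|h|^{N+p}}\,dh\,dx .
$$

\begin{lemma}[Upper bound and limit formula]\label{limJ}
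For $u\in\W$ and $\delta>0$,
\begin{align}
J_\delta(u)&\le C_p\Big(\E(u)+\int_{\R^N}V_A|u|^p\,dx\Big),\label{upJ}\\
S_\delta(u)&\le2^pJ_{\delta/2}(u)+C_p\,\E(u).\label{SJ}
\end{align}
If $\int V_A|u|^p<\infty$, then $J_\delta(u)\to\frac1p\E(u)$ as $\delta\searrow0$.
\end{lemma}

\begin{proof}
Apply \eqref{elem} to $g(r)=|\Delta u(x,r\sigma)|/r$. By Lemma~\ref{compare}, $g\le H+\mu|u|$ and $g_0=|\sigma\cdot\nabla_Au(x)|$. Integration in $(x,\sigma)$ gives \eqref{upJ} by \eqref{max}, and gives the limit by dominated convergence. If $\theta(x,r\sigma)|u(x)|>\delta$, then \eqref{key} forces $|\Delta u(x,r\sigma)|>\delta/2$ or $rH>\delta/2$. This proves \eqref{SJ}.
\end{proof}

We turn to \eqref{lowJ}. An estimate of the following type is due to Bourgain and Nguyen \cite{BN}. We include a proof, which uses the dyadic method of Gobbino and Picenni \cite{GP,P}.

\begin{lemma}[Oscillation estimate]\label{osc}
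Let $x<y$ be Lebesgue points of $f\in L^\infty(\R;\C)$. Let $\lambda_\delta(r)$ be the measure of the set of $s$ such that $[s-\frac r2,s+\frac r2]\subset(x,y)$ and $|f(s+\frac r2)-f(s-\frac r2)|>\delta$. Then
$$
(\log2)\,|f(y)-f(x)|\le\liminf_{\delta\searrow0}\ \delta\int_0^\infty\frac{\lambda_\delta(r)}{r^2}\,dr .
$$
\end{lemma}

\begin{proof}
Call $[s,t]\subset(x,y)$ \emph{steep} if $|f(t)-f(s)|>\delta$. For $0<\tau<h<y-x$, let $n(\tau,h)$ be the total number of steep cells in the grids $\tau+2^{-k}h\Z$, $k\ge0$. Start from the cells of $\tau+h\Z$ contained in $(x,y)$, and bisect steep intervals as long as there are any. If $n(\tau,h)$ is finite, this ends with at most $(y-x)/h+n(\tau,h)$ intervals, none of them steep. So the first and last points $x_\tau,y_\tau$ of $(\tau+h\Z)\cap(x,y)$ satisfy
$$
|f(y_\tau)-f(x_\tau)|\le\delta(y-x)/h+\delta\,n(\tau,h).
$$
Averaging over $\tau\in(0,h)$, we obtain
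$$
\Big|\frac1h\int_{y-h}^yf-\frac1h\int_x^{x+h}f\Big|\le\frac{\delta(y-x)}h+\delta\sum_{k\ge0}\frac{\lambda_\delta(2^{-k}h)}{2^{-k}h}.
$$
Integrate against $dh/h$ over $(\eps/2,\eps)$. The sum becomes $\int_0^\eps\lambda_\delta(r)r^{-2}dr$. Now let $\delta\to0$, and then $\eps\to0$.
\end{proof}

\begin{lemma}[Lower bound]\label{lemlowJ}
Let $a\in L^1_\loc(\R)$ and $f\in L^p(\R)$. If $L:=\liminf_{\delta\searrow0}j_\delta(f)$ is finite, then $v\in W^{1,p}(\R)$ and $\int_\R|v'|^p\le pL$.
\end{lemma}

\begin{proof}
By \eqref{trunc} we may assume that $|f|\le M$. Fix $K>0$, and suppose that $|f(s+\frac r2)-f(s-\frac r2)|>2\delta$. Then either $r(M|a(s)|+K)>\delta$, or else $|\Delta f(s,r)|>\delta$ and $r\le\delta/K$. In the second case $\delta r^{-2}\le K^{1-p}\delta^pr^{-p-1}$.

Let $U$ be a finite union of disjoint intervals $(x_k,y_k)$ whose endpoints are Lebesgue points of $f$. Lemma~\ref{osc}, with $2\delta$ in place of $\delta$, and the above alternative give
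$$
(\log2)\sum_k|f(y_k)-f(x_k)|\le2\int_U(M|a|+K)\,ds+2K^{1-p}L .
$$
For $U$ in a fixed bounded set, the right-hand side can be made arbitrarily small by choosing first $K$ large and then $|U|$ small. Hence $f$ has a continuous representative, which is locally absolutely continuous.

For this representative and a.e.\ $s$, the quotient $|\Delta f(s,r)|/r$ is bounded in $r$ and tends to $|f'(s)-\iu a(s)f(s)|=|v'(s)|$ as $r\to0$. Fatou's lemma and \eqref{elem} yield $\frac1p\int|v'|^p\le L$.
\end{proof}

We now come to the necessity of \eqref{hardy}. The next two lemmas concern an arbitrary real $a\in L^1_\loc(\R)$. Their purpose is to control the supremum $\mu(s)=\sup_{r>0}\theta(s,r)/r$ by the integral
$$
w(s):=\int_0^\infty\Big(\frac{\theta(s,r)}r\Big)^{p+1}dr .
$$
For a bounded interval $Q$, we write $\lambda Q$ for the concentric interval of length $\lambda|Q|$.

\begin{lemma}[Rigidity]\label{rigid}
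There is $\eta=\eta(p)>0$ such that, if $|30Q|^{p-1}\int_{30Q}w\le\eta$, then
$$
\inf_{P\text{ affine}}\int_{2Q}|a-P|^p\,ds+\int_Q\mu^p\,ds\le C_p|Q|^{1-p}.
$$
\end{lemma}

\begin{proof}
The statement is invariant under the substitution $a(s)\mapsto\lambda a(s_0+\lambda s)$, so we take $Q=(-1,1)$. Then $\int_{-30}^{30}w\le\eta$. Put $\eps:=\eta^{1/(p+1)}$ and $\kappa:=\frac{p-1}{p+1}>0$. The function $[t]:=|e^{\iu t}-1|$ is even and subadditive. We study the third differences
$$
D_hF(y):=\sum_{j=0}^3c_jF(y+jh),\qquad(c_0,c_1,c_2,c_3):=(1,-3,3,-1).
$$

\noindent{\bf Step 1.} \emph{Third differences are small modulo $2\pi$ on average.} For real $h$ and $s=y+3h/2$ we have $D_hF(y)=3\omega(s,h)-\omega(s,3h)$, since the terms containing $a(s)$ cancel. As $\omega(s,\cdot)$ is odd, $[D_hF(y)]\le3\theta(s,|h|)+\theta(s,3|h|)$. For $|y|\le3$ and $0<\ell\le5$, H\"older's inequality then gives
\begin{equation}\label{avg}
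\int_{-3\ell}^{3\ell}\int_{-\ell}^\ell[D_hF(y+t)]\,dh\,dt
\le C\ell\int_{y-5\ell}^{y+5\ell}\int_0^{3\ell}\frac{\theta(s,r)}r\,dr\,ds\le C_p\,\eps\,\ell^{2+\kappa}.
\end{equation}

\noindent{\bf Step 2.} \emph{Removing the average in the base point.} Let $\psi(y,\ell):=\frac1{2\ell}\int_{-\ell}^\ell[D_hF(y)]\,dh$. The relation $D_hD_kF=D_kD_hF$ reads
$$
D_hF(y)=D_kF(y)+\sum_{j=1}^3c_j\big(D_kF(y+jh)-D_hF(y+jk)\big).
$$
Apply $[\,\cdot\,]$ and average over $|h|<\ell$ and $|k|<\ell/2$. By \eqref{avg},
$$
\psi(y,\ell)\le\psi(y,\ell/2)+C_p\,\eps\,\ell^\kappa\qquad\text{for }|y|\le3,\ 0<\ell\le5.
$$
Since $F$ is continuous, $\psi(y,\ell)\to0$ as $\ell\to0$. Summing a geometric series, we obtain
\begin{equation}\label{every}
\psi(y,5)\le C_p\,\eps\qquad\text{for every }y\in[-3,3].
\end{equation}

\noindent{\bf Step 3.} \emph{Removing the average in the step.} Summing $c_ic_jF(y+jh+ijk)$ over $0\le i,j\le3$ in the two possible orders gives an identity familiar from approximation theory \cite{DL}:
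$$
D_hF(y)=\sum_{j=1}^3c_j\big(D_{jk}F(y+jh)-D_{h+jk}F(y)\big).
$$
Let $(y,h)$ belong to the convex set $\Gamma:=\{(y,h):y,\,y+3h\in[-3,3]\}$, so that $|h|\le2$. Apply $[\,\cdot\,]$ and average over $|k|<1$. By \eqref{every}, $[D_hF(y)]\le C_p\eps$ everywhere on $\Gamma$.

If $C_p\eps<2$, the continuous function $D_hF(y)$ omits the values $\pm\pi$ on $\Gamma$. It vanishes for $h=0$, so it stays in $(-\pi,\pi)$, and therefore $|D_hF(y)|\le\frac\pi2C_p\eps$ on $\Gamma$. Whitney's theorem \cite{Wh} states that for every continuous $F$ there is a polynomial $\Pi$ of degree at most two with $\max_{[-3,3]}|F-\Pi|\le C\max_\Gamma|D_hF(y)|$, where $C$ is absolute. We fix $\eta$ so small that
$$
|F-\Pi|\le1/4\qquad\text{on }[-3,3].
$$

\noindent{\bf Step 4.} \emph{Conclusion.} Let $b:=a-\Pi'$. The midpoint rule is exact for affine functions, so $a$ and $b$ have the same $\omega$. Hence
$$
|\omega(s,r)+rb(s)|\le1/2\qquad\text{for }|s|\le2,\ 0<r\le2.
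$$
If $|b(s)|\ge1$ and $1\le r|b(s)|\le2$, then $\frac12\le|\omega(s,r)|\le\frac52$, and so $\theta(s,r)\ge2\sin\frac14$. Integrating over these $r$ shows that $|b|^p\le1+C_pw$ on $(-2,2)$. Thus $\int_{-2}^2|b|^p\le C_p$.

For $|s|<1$, use $\theta\le|\omega|$ when $r\le2$, and $\theta\le2$ when $r>2$. This gives $\mu\le1+|b|+\M(b\mathbf 1_{(-2,2)})$ on $Q$, where $\M$ is the centered maximal operator on $\R$. The maximal theorem yields $\int_Q\mu^p\le C_p$.
\end{proof}

\begin{lemma}[Reverse inequality]\label{reverse}
For every nonnegative $g\in W^{1,p}(\R)$,
$$
\int_\R\mu^pg^p\,ds\le C_p\int_\R\big(|g'|^p+wg^p\big)\,ds .
$$
\end{lemma}

\begin{proof}
Call a bounded open interval $I$ \emph{good} if $|I|^{p-1}\int_Iw\le\eta$. Subintervals of a good interval are good. We shall use twice the inequality
\begin{equation}\label{supinf}
\sup_I|g|^p\le2^p\Big(\inf_I|g|^p+|I|^{p-1}\int_I|g'|^p\Big).
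\end{equation}

\noindent{\bf Step 1.} We claim that
\begin{equation}\label{good}
\int_I\mu^p|g|^p\le C_p\int_I|g'|^p\qquad\text{if $I$ is good and }g\in W^{1,p}_0(I).
\end{equation}
The maximal dyadic intervals $Q$ with $30Q\subset I$ partition $I$, and $\dist(s,\partial I)\le C|Q|$ for $s\in Q$. By Lemma~\ref{rigid} and \eqref{supinf},
$$
\int_Q\mu^p|g|^p\le C_p|Q|^{1-p}\sup_Q|g|^p\le C_p\int_Q\Big(\frac{|g|^p}{\dist(s,\partial I)^p}+|g'|^p\Big)ds.
$$
Summation over $Q$ and the classical Hardy inequality on $I$ prove \eqref{good}.

\medskip
\noindent{\bf Step 2.} Let $g$ be as in the statement, with $\int wg^p<\infty$. For $\eps>0$, each component $I$ of $\{g>\eps\}$ is bounded, $w$ is integrable on $I$, and $g-\eps\in W^{1,p}_0(I)$. It suffices to prove the inequality on $I$ for $g-\eps$, since we can then sum over the components and let $\eps\to0$. So assume that $0\le g\in W^{1,p}_0(I)$ and $w\in L^1(I)$.

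Proceeding from left to right, divide $I$ into intervals $I_j=(t_{j-1},t_j)$, $1\le j\le m$, with
$$
|I_j|^{p-1}\int_{I_j}w=\frac\eta2\quad\text{for }j<m,\qquad|I_m|^{p-1}\int_{I_m}w\le\frac\eta2.
$$
The process stops because $w\in L^1(I)$. Using \eqref{supinf}, the equality above for $j<m$, and $g(t_m)=0$ for $j=m$, we get
\begin{equation}\label{cells}
|I_j|^{1-p}\sup_{I_j}g^p\le C_p\int_{I_j}\big(|g'|^p+wg^p\big),\qquad1\le j\le m.
\end{equation}
For $1\le j<m$, let $K_j$ be the open interval with center $t_j$ and length $\ell_j:=\min\{|I_j|,|I_{j+1}|\}$. The $K_j$ are good and pairwise disjoint. The tent functions $g_j(s):=g(t_j)(1-2|s-t_j|/\ell_j)_+$ belong to $W^{1,p}_0(K_j)$, and \eqref{cells} gives
$$
\sum_{j=1}^{m-1}\int|g_j'|^p=2^p\sum_{j=1}^{m-1}\ell_j^{1-p}g(t_j)^p\le C_p\int_I\big(|g'|^p+wg^p\big).
$$
The remainder $g_0:=g-\sum_{j=1}^{m-1}g_j$ vanishes at $t_0,\dots,t_m$. We conclude by applying \eqref{good} to $g_0$ on each $I_j$, and to $g_j$ on $K_j$.
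\end{proof}

\begin{lemma}[Necessity]\label{nec}
If $\sup_{\delta>0}J_\delta(u)<\infty$ for each $u\in\W$, then $A$ is admissible.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $A$, $N$ and $p$.

\medskip
\noindent{\bf Step 1.} The functional $\mathcal N(u):=\sup_{\delta>0}J_\delta(u)$ is lower semicontinuous on $\W$, by Fatou's lemma along an a.e.\ convergent subsequence. It satisfies
$$
\mathcal N(\lambda u)=|\lambda|^p\mathcal N(u),\qquad\mathcal N(u_1+u_2)\le2^p\big(\mathcal N(u_1)+\mathcal N(u_2)\big).
$$
By Baire's theorem, $\mathcal N$ is bounded on some ball of $\W$, and hence on a ball centered at $0$. Thus $\mathcal N(u)\le C\|u\|_A^p$, and \eqref{SJ} gives
\begin{equation}\label{Sbound}
S_\delta(u)\le C\|u\|_A^p\qquad\text{for all }\delta>0\text{ and }u\in\W.
\end{equation}

\noindent{\bf Step 2.} We use Maz'ya's truncation method \cite{Ma}. Fix a Lipschitz function $\phi$ that equals $1$ on $[1,2]$ and vanishes outside $(1/2,4)$. For $u\in\W$ and $k\in\Z$, set $u_k:=u\,\phi(2^{-k}|u|)$. The maps $\zeta\mapsto\zeta\phi(2^{-k}|\zeta|)$ all have the same Lipschitz constant, and at each point at most three of the $u_k$ are nonzero. So $\sum_k\|u_k\|_A^p\le C\|u\|_A^p$ by Lemma~\ref{lines}(iii).

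Let $t>0$. If $2^k\le|u(x)|<2^{k+1}$ and $\theta(x,h)>t$, then $\theta(x,h)|u_k(x)|>2^kt$. By \eqref{Sbound},
$$
t^p\iint_{\{\theta(x,h)>t\}}\frac{|u(x)|^p}{|h|^{N+p}}\,dh\,dx\le2^p\sum_{k\in\Z}S_{2^kt}(u_k)\le C\|u\|_A^p .
$$
As in \cite{N}, we integrate with respect to the threshold. Since $\theta\le2$, integration over $t\in(0,2)$ gives
\begin{equation}\label{wbound}
\iint_{\R^{2N}}\frac{\theta(x,h)^{p+1}}{|h|^{N+p}}|u(x)|^p\,dh\,dx\le C\|u\|_A^p.
\end{equation}

\noindent{\bf Step 3.} The left-hand side of \eqref{wbound} equals $\int_\Sp\int_{\sigma^\perp}\int_\R w|f|^p\,ds\,dz\,d\sigma$. Apply Lemma~\ref{reverse} on almost every line to $g=|f|=|v|$, for which $|g'|\le|v'|$. Integrating in $z$ and $\sigma$, we obtain $\int V_A|u|^p\le C_p\E(u)+C\|u\|_A^p$, which proves \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmJ}]
Along any sequence $\delta_n\searrow0$, the proof of \eqref{lowE} applies with \eqref{sliceJ} and Lemma~\ref{lemlowJ} in place of \eqref{sliceE} and Lemma~\ref{lemlowE}. This gives \eqref{lowJ}. Together with Lemma~\ref{limJ}, it shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (d). Lemma~\ref{nec} is the implication from (c) to (a).

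Finally, let $p>N$ and assume (d). Each $u\in\W$ is bounded, by Lemma~\ref{lines}(iii) and the Sobolev embedding. Thus $J_\delta(u)=0$ for $\delta>2\|u\|_{L^\infty}$. As $\delta^{-p}J_\delta(u)$ is nonincreasing in $\delta$, (c) follows.
\end{proof}

The same lemmas settle the gauge-covariant variant, whose phase is the one used in \cite{NVS}.

\begin{proposition}\label{exact}
Let $A\in L^1_\loc(\R^N;\R^N)$. Define $\widetilde E_n$ and $\widetilde J_\delta$ by replacing $A(\frac{x+y}2)$ in $\Psi_u$ with $\int_0^1A(x+t(y-x))\,dt$. Then, for all $u\in L^p(\R^N)$,
$$
\lim_{n\to\infty}\widetilde E_n(u)=p\lim_{\delta\searrow0}\widetilde J_\delta(u)=\E(u),\qquad\widetilde E_n(u)\le\E(u),\qquad\widetilde J_\delta(u)\le C_p\,\E(u).
$$
\end{proposition}

\begin{proof}
On a line, $\Delta f(s,r)$ is replaced by $e^{\iu F(s-r/2)}\big(v(s+\frac r2)-v(s-\frac r2)\big)$. The lower bounds follow as before, on applying Lemmas~\ref{lemlowE} and \ref{lemlowJ} to the function $v$ and the potential $0$. For $u\in\W$, \eqref{key} and \eqref{point} now hold with $\theta=0$. The proofs of Lemmas~\ref{limE} and \ref{limJ} then give the upper bounds and the limits.
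\end{proof}

\begin{remark}
Let $u\in\W$ with $\int V_A|u|^p<\infty$. The limit formulas rest only on \eqref{point} and on the majorant $|\Delta u|/r\le H+\mu|u|\in L^p(\R^N\times\Sp)$. They therefore persist if the modulus is replaced, in the functionals and in $\E$, by the equivalent norm $(|\Re\zeta|^p+|\Im\zeta|^p)^{1/p}$ used for $p\ne2$ in \cite{NPSV}. For $\gamma\ne0$, the substitution $t=\lambda^pr^\gamma$ and dominated convergence likewise give a magnetic form of the formula of Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}:
$$
\lambda^p\iint_{\{|\Delta u(x,h)|>\lambda|h|^{1+\gamma/p}\}}|h|^{\gamma-N}\,dh\,dx\longrightarrow\frac{\E(u)}{|\gamma|}\qquad\text{as }\lambda^\gamma\to\infty.
$$
\end{remark}

\section{Admissible potentials and counterexamples}\label{secA}

In this section, the positive constants $c$ and $C$ may depend on $A$, $N$, $p$ and $q$.

\begin{proof}[Proof of Theorem~\ref{thmA}{\rm(i)}]
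Assume \eqref{affine}. Given $x$, choose an affine $P$ such that $b:=(A-P)\mathbf 1_{B(x,1)}$ has $\|b\|_{L^q}\le C$. Subtracting $P$ does not change $\omega$. Treating $r\le1$ and $r>1$ separately, we find $\mu(\cdot,\sigma)\le2+|b|+\M_\sigma b$ on $B:=B(x,1/2)$. Hence $\|\mu(\cdot,\sigma)\|_{L^q(B)}\le C$. By the choice of $q$, the inequalities of H\"older and Sobolev give
$$
\int_BV_A|u|^p\le C\int_B\big(|u|^p+|\nabla|u||^p\big).
$$
Sum over a covering of $\R^N$ with bounded overlap and use Lemma~\ref{lines}(iii).

Conversely, let $N=1$ and let $A=a$ be admissible. Test \eqref{hardy} with $e^{\iu F}\chi(\cdot-x)$, where $\chi$ is a fixed cutoff equal to $1$ on $(-1,1)$. This gives $\sup_x\int_{x-1}^{x+1}\mu^p<\infty$. Since $\theta/r\le\min\{\mu,2/r\}$, we have $w\le C_p\mu^p$. So there is $\ell>0$ such that Lemma~\ref{rigid} applies to every interval $Q$ of length $\ell$, and provides an affine $P_Q$ with $\|a-P_Q\|_{L^p(2Q)}\le C$. If $Q$ and $Q'$ are adjacent, $P_Q-P_{Q'}$ is bounded in $L^p(2Q\cap2Q')$. Being affine, it is uniformly bounded within distance $2$ of $Q$. Covering $(x-1,x+1)$ by a bounded number of consecutive intervals $Q$, we obtain \eqref{affine}.
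\end{proof}

For part (ii), let $A$ be a polynomial, let $x\in\R^N$, and put $\ell:=1/m_A(x)\le1$. Taylor's formula gives
\begin{equation}\label{slow}
|\partial^\beta\mathbf B|\le C\ell^{-|\beta|-2}\quad\text{for all }\beta,\qquad\text{and hence}\quad m_A\le C/\ell,\qquad\text{on }B(x,\ell).
\end{equation}
By the Poincar\'e lemma, $A=A^x+\nabla\varphi^x$ with a real polynomial $\varphi^x$ and
$$
A^x_k(y):=\sum_j(y_j-x_j)\int_0^1t\,\mathbf B_{jk}(x+t(y-x))\,dt .
$$
In particular $|A^x|\le C/\ell$ on $B(x,\ell)$. For $p=2$, bounds of the following kind are classical, see \cite{HM,MN,Sh}. We give a proof for all $p$.

\begin{lemma}[Magnetic lower bound]\label{field}
If $A$ is a polynomial, then $\int_{\R^N}m_A^p|u|^p\le C\|u\|_A^p$ for all $u\in\W$.
\end{lemma}

\begin{proof}
By \eqref{slow} and the Besicovitch covering theorem, it is enough to show that
\begin{equation}\label{localfield}
\ell^{-p}\int_{B(x,\ell)}|u|^p\le C\int_{B(x,\ell)}\big(|u|^p+|\nabla_Au|^p\big)
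\end{equation}
for every $x$. This is trivial if $\ell\ge1/2$. Otherwise consider $\widehat A(y):=\ell A^x(x+\ell y)$. It depends linearly on its field $\widehat{\mathbf B}(y)=\ell^2\mathbf B(x+\ell y)$, and
$$
\sum_\beta|\partial^\beta\widehat{\mathbf B}(0)|^{\frac1{|\beta|+2}}=1-\ell\in[1/2,1].
$$
So $\widehat A$ lies in a compact set $\mathcal K$, independent of $x$, of polynomial potentials of bounded degree with nonzero field. We claim that
$$
\int_{B(0,1)}|g|^p\le C\int_{B(0,1)}|\nabla_{\widehat A}\,g|^p\qquad\text{for all }\widehat A\in\mathcal K,\ g\in W^{1,p}(B(0,1)).
$$
If not, Rellich's theorem produces $\widehat A\in\mathcal K$ and $g\ne0$ with $\nabla g=\iu\widehat Ag$. Then $g$ is smooth and $|g|$ is a nonzero constant. Equality of mixed derivatives gives $\widehat{\mathbf B}g=0$, a contradiction. The claim, applied to $g(y)=(e^{-\iu\varphi^x}u)(x+\ell y)$, yields \eqref{localfield}.
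\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}{\rm(ii)}]
Assume \eqref{poly}. By \eqref{slow}, $\Sigma_A\le C\ell^{-3}$ on $B(x,\ell)$. The error bound for the midpoint rule gives $|\omega(x,h)|\le C|h|^3\ell^{-3}$ for $|h|\le\ell$. Using $\theta\le2$ for $|h|>\ell$, we get $\mu(x,\sigma)\le Cm_A(x)$. By Lemma~\ref{field}, $A$ is admissible.

Assume now that $\Sigma_A(x_n)\ell_n^3\to\infty$, where $\ell_n:=1/m_A(x_n)$. Then $|x_n|\to\infty$. The function $\omega(x,h)$ is a polynomial that vanishes at $h=0$, and its part of degree three in $h$ is $\frac1{24}(h\cdot\nabla)^2(h\cdot A)(x)$. By the equivalence of norms on polynomials of bounded degree,
$$
\Omega_n(r):=\max\big\{|\omega(x,h)|:|x-x_n|\le\ell_n/2,\ |h|\le r\big\}\ge c\,\Sigma_A(x_n)r^3.
$$
Choose $r_n$ with $\Omega_n(r_n)=1$, so that $r_n/\ell_n\to0$. Passing to a subsequence, we may assume that $r_n\le4^{-n}\ell_n$ and that the balls $B(x_n,\ell_n)$ are disjoint.

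The polynomials $(y,h)\mapsto\omega(x_n+\ell_ny/2,r_nh)$ have bounded degree and maximal modulus $1$ on $\{|y|\le1,\ |h|\le1\}$. They are thus uniformly Lipschitz there. Consequently $\frac12\le|\omega|\le1$ on a subset of $B(x_n,\ell_n/2)\times B(0,r_n)$ of measure at least $c\,\ell_n^Nr_n^N$.

Fix $\chi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$, and set
$$
u:=\sum_{n\ge1}2^{-n}\ell_n^{1-N/p}e^{\iu\varphi^{x_n}}\chi\Big(\frac{\cdot-x_n}{\ell_n}\Big),\qquad\rho_n:=Nr_n^{-N}\mathbf 1_{(0,r_n)}.
$$
Since $|A^{x_n}|\le C/\ell_n$ on $B(x_n,\ell_n)$, the $n$-th term has norm at most $C2^{-n}$. So $u\in\W$. The $\rho_n$ form a sequence of mollifiers, and $R_n(u)\ge c\,2^{-np}(\ell_n/r_n)^p\to\infty$. By \eqref{ER}, $E_n(u)\to\infty$. By Theorem~\ref{thmE}, $A$ is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}{\rm(iii)}]
We may assume $\alpha\ne0$. The function $\omega$ is invariant under simultaneous rotations and dilations of $x$ and $h$, so $V_A(x)=c_\alpha|x|^{-2}$. The constant $c_\alpha$ is finite because $|\omega(x,h)|\le3|\alpha||h|/|x|$ for $|h|\le|x|$. It is positive because $\omega$ is continuous near $(e_1,e_2)$ and $\omega(e_1,e_2)=\alpha(2\arctan\frac12-1)\ne0$.

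Every $u\in W^{1,2}_A(\R^2)$ lies in $H^1_\loc(\R^2\setminus\{0\})$. Expanding it in Fourier series on circles gives the inequality of Laptev and Weidl \cite{LW},
$$
\dist(\alpha,\Z)^2\int_{\R^2}\frac{|u|^2}{|x|^2}\,dx\le\int_{\R^2}|\nabla_Au|^2\,dx .
$$
So $A$ is admissible if $\alpha\notin\Z$. If $\alpha\in\Z\setminus\{0\}$, take $u=\chi(x)\big((x_1+\iu x_2)/|x|\big)^\alpha$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin. Then $u\in W^{1,1}(\R^2)\cap L^\infty(\R^2)$ and $|\nabla_Au|=|\nabla\chi|$. Thus $u\in W^{1,2}_A(\R^2)$, while $\int V_A|u|^2=\infty$.
\end{proof}

We close with the two examples announced in the introduction. In the first, the magnetic field vanishes.

\begin{proposition}\label{cubic}
Let $A(x)=(x_1^3,0,\dots,0)$. There is a smooth $u\in\W$ such that $J_\delta(u)\to\infty$ as $\delta\searrow0$, and $E_n(u)\to\infty$ for every sequence of mollifiers.
\end{proposition}

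\begin{proof}
Here $\omega(x,h)=x_1h_1^3/4$. Write $x=(x_1,x')$, let $\gamma:=\frac1p+\frac14$, and set
$$
u(x):=e^{\iu x_1^4/4}(1+x_1^2)^{-\gamma/2}e^{-|x'|^2},
$$
where $x'$ is omitted if $N=1$. Since $\gamma p>1$, we have $u\in\W$. For $0<r\le1$, consider the pairs $(x,\sigma)$ with $r^{-3}\le x_1\le2r^{-3}$, $|x'|\le1$ and $\sigma_1\ge1/2$. They form a set of measure $cr^{-3}$. On this set $\frac1{32}\le\omega(x,r\sigma)\le\frac12$, so $\theta(x,r\sigma)|u(x)|\ge c_0r^{3\gamma}$ for some $c_0>0$. As $3\gamma p-3-p=-p/4$,
$$
R_n(u)\ge c\int_0^1r^{-p/4}\,d\nu_n(r)\to\infty .
$$
Define $r_\delta$ by $c_0r_\delta^{3\gamma}=\delta$. For small $\delta$,
$$
S_\delta(u)\ge c\,\delta^p\int_{r_\delta}^{2r_\delta}r^{-4-p}\,dr\ge c\,r_\delta^{-p/4}\to\infty .
$$
It remains to use \eqref{ER} and \eqref{SJ}.
\end{proof}

\begin{proposition}\label{spikes}
Let $N=1$ and $p=2$. There is a locally bounded potential that is not admissible, but for which \eqref{old1} holds for all $u\in H^1_A(\R)$ and all sequences of mollifiers.
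\end{proposition}

\begin{proof}
Let $a_k:=2^{2^k}$ for $k\ge1$. Place disjoint intervals $I_k$ of length $a_k^{-2}$ inside the intervals $(m,m+1)$, $m\ge1$, so that $(m,m+1)$ receives exactly $m$ of them. Set $A:=\sum_ka_k\mathbf 1_{I_k}$. Then $\int_m^{m+1}A^2=m$, and $A$ vanishes on more than half of $(m,m+1)$. An affine function at bounded $L^2$ distance from $A$ on this interval must therefore have bounded $L^2$ norm there, which is impossible for large $m$. So \eqref{affine} fails, and $A$ is not admissible.

Let $\omega_k$ and $\theta_k$ correspond to the potential $a_k\mathbf 1_{I_k}$, so that $\theta\le\sum_k\theta_k$. The function $\omega_k(\cdot,r)$ vanishes at distance more than $r/2$ from the endpoints of $I_k$. It satisfies $|\omega_k|\le a_kr$ everywhere, $\|\omega_k(\cdot,r)\|_{L^2}\le2r$, and $|\omega_k|\le1/a_k$ outside $I_k$. Using also $\theta_k\le2$ on $I_k$, we get
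$$
r^{-1}\|\theta_k(\cdot,r)\|_{L^2(\R)}\le C\min\big\{a_kr^{1/2},\,1,\,(a_kr)^{-1}\big\}\qquad\text{for }0<r\le1.
$$
Since $a_{k+1}=a_k^2$, at most one $a_k$ lies in $(r^{-1/2},r^{-1})$, and the other terms are dominated by two geometric series. Hence $\theta(\cdot,r)/r$ is bounded in $L^2(\R)$ for $r\le1$. It tends to $0$ in $L^2_\loc(\R)$ as $r\to0$, because $A$ is locally bounded.

Let $u\in H^1_A(\R)$. Then $|u|\in H^1(\R)$, so $|u|\le C\|u\|_A$ and $|u|$ tends to $0$ at infinity. Therefore $r^{-2}\int\theta(s,r)^2|u(s)|^2ds$ is at most $C\|u\|_A^2$ for all $r>0$, and it tends to $0$ as $r\to0$. Thus $R_n(u)\le C\|u\|_A^2$ and $R_n(u)\to0$, and Lemma~\ref{limE} gives \eqref{old1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439--455.

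\bibitem{BN} J. Bourgain, H.-M. Nguyen, \emph{A new characterization of Sobolev spaces}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 75--80.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen, P.-L. Yung, \emph{Families of functionals representing Sobolev norms}, Anal. PDE \textbf{17} (2024), 943--979.

\bibitem{DL} R. A. DeVore, G. G. Lorentz, \emph{Constructive Approximation}, Springer, Berlin, 1993.

\bibitem{FS} J. Fern\'andez Bonder, A. Salort, \emph{Magnetic fractional order Orlicz--Sobolev spaces}, arXiv:1812.05998.

\bibitem{GP} M. Gobbino, N. Picenni, \emph{Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms}, J. Funct. Anal. (2025).

\bibitem{HM} B. Helffer, A. Mohamed, \emph{Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique}, Ann. Inst. Fourier \textbf{38} (1988), no. 2, 95--112.

\bibitem{I} T. Ichinose, \emph{Magnetic relativistic Schr\"odinger operators and imaginary-time path integrals}, Oper. Theory Adv. Appl. \textbf{232} (2013), 247--297.

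\bibitem{LW} A. Laptev, T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. \textbf{108} (1999), 299--305.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{MN} A. Mohamed, J. Nourrigat, \emph{Borne inf\'erieure du spectre de l'op\'erateur de Schr\"odinger}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1988), 1--4.

\bibitem{N} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. \textbf{237} (2006), 689--720.

\bibitem{NPSV} H.-M. Nguyen, A. Pinamonti, M. Squassina, E. Vecchi, \emph{New characterizations of magnetic Sobolev spaces}, Adv. Nonlinear Anal. \textbf{7} (2018), 227--245.

\bibitem{NS} H.-M. Nguyen, M. Squassina, \emph{On anisotropic Sobolev spaces}, Commun. Contemp. Math. \textbf{21} (2019); arXiv:1710.00917.

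\bibitem{NVS} H.-M. Nguyen, J. Van Schaftingen, \emph{Characterization of the traces on the boundary of functions in magnetic Sobolev spaces}, Adv. Math. \textbf{371} (2020); arXiv:1905.01188.

\bibitem{P} N. Picenni, \emph{Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals}, arXiv:2610.05929.

\bibitem{PSV} A. Pinamonti, M. Squassina, E. Vecchi, \emph{Magnetic BV-functions and the Bourgain--Brezis--Mironescu formula}, Adv. Calc. Var. \textbf{12} (2019), 225--252.

\bibitem{Sh} Z. Shen, \emph{Eigenvalue asymptotics and exponential decay of eigenfunctions for Schr\"odinger operators with magnetic fields}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4465--4488.

\bibitem{SV} M. Squassina, B. Volzone, \emph{Bourgain--Br\'ezis--Mironescu formula for magnetic operators}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 825--831.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

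\bibitem{Wh} H. Whitney, \emph{On functions with bounded $n$th differences}, J. Math. Pures Appl. \textbf{36} (1957), 67--95.

\end{thebibliography}

\end{document}
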